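\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tG}{\mathsf{G}}
\newcommand{\tU}{\mathsf{U}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tT}{\mathsf{T}}

\title{Line shellings for Bruhat order on complete quadrics and spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Borel orbits in the variety of complete quadrics are indexed by $\mu$--involutions and ordered by closure.
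We prove that this order is thin and shellable, hence the face poset of a regular CW sphere, which answers a question of Chou and Hamaker.
More generally, every Bruhat interval is shellable in every normal embedding of $GL_n/O_n$, of $GL_{2n}/Sp_{2n}$, or of a product of such spaces.
The proof extends the line shellings of Bruggesser and Mani from polytopes to spherical varieties with no orbits of type $\tT$.
\end{abstract}

\maketitle

\section{Introduction}

A Borel subgroup acts on a spherical variety $X$ with finitely many orbits, and their closures form a poset $\cB(X)$ under inclusion, the \emph{Bruhat order} of $X$.
Two classical theorems say that this poset is shellable.
For flag varieties this is due to Edelman~\cite{Ed} and to Bj\"orner and Wachs~\cite{BW}.
For projective toric varieties it follows from the line shellings of Bruggesser and Mani~\cite{BM}.

Other spherical varieties have been treated one family at a time.
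Incitti~\cite{In} found a lexicographic shelling for the involutions in $S_n$, which index the Borel orbits on $GL_n/O_n$.
Similar labelings exist for partial involutions~\cite{CT} and for fixed-point-free involutions~\cite{CCT}.
For group embeddings, shellability was studied by Putcha~\cite{Pu} and by Chen and Dyer~\cite{CD}.

The variety of complete quadrics $Q_n$ is the wonderful compactification of the space of smooth quadrics in $\PP^{n-1}$~\cite{DP}.
Its $GL_n$--orbits are indexed by compositions $\mu$ of $n$, and the Borel orbits in each of them by the set $\cI_\mu$ of $\mu$--involutions.
Banerjee, Can and Joyce~\cite{BCJ} described the cover relations, and showed that the order on $\cI_\mu$ is in general not induced from $S_n$.
Chou and Hamaker~\cite{CH} found transposition operators and a Monk rule for $\mu$--involutions, and asked whether their Bruhat order is thin and shellable~\cite[\S4.1]{CH}.
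Our first main result answers both questions, for each $\mu$ and for all $\mu$ at once.

\begin{thm}[= Corollary~\ref{c:quadrics}]
For $n\ge2$, the poset $\cB(Q_n)=\bigsqcup_{\mu\vDash n}\cI_\mu$ is thin and shellable, and so is each $\cI_\mu$.
It is the face poset of a regular CW sphere of dimension $\binom{n+1}{2}-3$, and its M\"obius function on $[Z,Y]$ is $(-1)^{\dim Y-\dim Z}$.
\end{thm}

Shellability does not depend on the choice of compactification.
Call $G/H$ a \emph{space of forms} if $G=GL_{n_1}\times\dots\times GL_{n_r}$ and $H=C\,(H_1\times\dots\times H_r)$, where each $H_i$ is $O_{n_i}$ or $Sp_{n_i}$ and $C$ is a closed central subgroup of $G$.
The normal embeddings of these spaces include complete quadrics, complete skew forms, symmetric and skew-symmetric matrices, and all toric varieties.

\begin{thm}[= Theorem~\ref{t:forms}]
Let $X$ be any normal embedding of a space of forms.
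Every interval of $\cB(X)$ is shellable.
Its proper part is a PL sphere if the interval is thin, and a PL ball otherwise.
If $X$ is projective, then $\cB(X)$ with a least element adjoined is shellable.
\end{thm}

Both results come from a construction that applies to a larger class of spherical varieties.
The $B$--eigensections of line bundles on an orbit closure $Y$ span a vector space $E(Y)$, and each divisor of $Y$ defines a hyperplane in it by order of vanishing.
We order the divisors as a line crosses their hyperplanes.
Unlike the facets of a polytope, several divisors can share a hyperplane, and whole intervals can be \emph{tied} in this way (Definition~\ref{d:tied}).
Ties are the only obstruction.
The terms in the next statement are recalled in Section~\ref{s:background}.

\begin{thm}[= Theorem~\ref{t:shelling}]
Let $X'$ be a simple spherical variety whose decoloration $X$ has no orbits of type $\tT$.
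If every tied interval of $\cB(X)$ is shellable, then so is every interval of $\cB(X')$.
\end{thm}

The main tool is a convexity theorem for orders of vanishing (Theorem~\ref{t:convex}), which holds even though orbit closures need not be normal.
For spaces of forms, tied intervals have length at most four, and are shellable for topological reasons.

Several ideas come from earlier work.
For flag varieties, the order in which a line crosses the hyperplanes is a reflection order, so our shellings are relatives of Dyer's~\cite{Dy1}.
Dyer also attached polyhedral cones to Bruhat intervals~\cite{Dy2}, and Gao and Gui~\cite{GG} recently used related linear data to realize lattice Bruhat intervals as polytopes.
The transport of weights along weak order is in the spirit of Knop~\cite{Kn2} and Brion~\cite{Br}.
Our use of relatively anti-ample classes is an analogue of reflection orders adapted to a parabolic subgroup, as in~\cite{Wi}.
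We prove shellability only, whereas \cite{Ed,In,CT,CCT} give EL--labelings in the cases they treat.

\section{Background}\label{s:background}

\subsection{Posets}

Our posets are finite, and their intervals are graded.
The \emph{coatoms} of $[x,y]$ are its elements covered by $y$.
A poset is \emph{thin} if every interval of length two has exactly two middle elements.
A \emph{shelling} of an interval is a total order on its maximal chains with the following property: if $c'$ precedes $c$, then some $c''$ preceding $c$ contains $c\cap c'$ and omits just one element of $c$.
Thinness and shellability pass to the dual poset, so it does not matter that \cite{CH} orders $\cI_\mu$ by reverse inclusion.

\begin{thm}[\cite{DK1,Bj,DK2}]\label{t:top}
Consider a shellable interval whose subintervals of length two have at most two middle elements.
If it is thin, its proper part is a PL sphere and is the face poset of a regular CW sphere.
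Otherwise its proper part is a PL ball.
Conversely, triangulated balls and spheres of dimension at most two are shellable.
\end{thm}

A \emph{special partial matching} of a poset with maximum $\hat1$ is an involution $m$ with three properties: $m(\hat1)\lessdot\hat1$; each $m(x)$ equals, covers or is covered by $x$; and $m(x)<m(y)$ whenever $x\lessdot y$ and $m(x)\ne y$.

\begin{thm}[\cite{AHH}]\label{t:pircon}
Suppose the principal order ideal of each non-minimal element of a finite poset has a special partial matching.
Then every open interval is a PL ball or a PL sphere.
\end{thm}

\subsection{Borel orbits}

Let $G$ be a connected complex reductive group with Borel subgroup $B$, Weyl group $W$ and positive roots $\Phi^+$.
A \emph{spherical variety} is a normal $G$--variety $X$ with a dense $B$--orbit.
For $Y\in\cB(X)$, let $Y^\circ$ be the open $B$--orbit of $Y$.
It is affine, so $D\lessdot Y$ means that $D$ has codimension one in $Y$.
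The \emph{rank} $\rk Y$ is the rank of the group of weights of $B$--eigenvectors in $\mathbb C(Y)$.

Fix a simple root $\alpha$, with reflection $s$ and minimal parabolic subgroup $P_\alpha$.
The $B$--orbits in a $P_\alpha$--orbit correspond to the orbits of a point stabilizer on $B\backslash P_\alpha\cong\PP^1$.
There are four types~\cite{RS,Kn2}.
The complement of the open orbit in $\PP^1$ is empty in type $\tG$, one point in type $\tU$, an orbit of two points in type $\tN$, and two fixed points in type $\tT$.
In type $\tU$ the two $B$--orbits have equal rank.
In type $\tN$ the rank of the closed one is smaller by one.
The \emph{type} of $Y$ is that of $P_\alpha Y^\circ$.

Suppose $X$ is \emph{$\tT$--free}, meaning that type $\tT$ occurs for no $\alpha$.
Put $Y^+=P_\alpha Y$, and let $Y^-$ be the closure of the unique closed $B$--orbit in $P_\alpha Y^\circ$.
Call $Y$ \emph{stable} if $Y=Y^+$, and \emph{low} otherwise.
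A low element satisfies $Y=Y^-\lessdot Y^+$, and in type $\tG$ we have $Y^-=Y=Y^+$.

\begin{lem}\label{l:lift}
If $x\le y$, then $x^+\le y^+$ and $x^-\le y^-$.
Consequently, for $Z\le Y$ with $Z$ low:
\begin{enumerate}
\item[(a)] Every stable element of $[Z,Y]$ contains $Z^+$.
\item[(b)] If $Y$ is stable, its only possible low coatom is $Y^-$.
\item[(c)] If $Y$ is low, $D\mapsto D^+$ is a bijection from the low coatoms of $[Z,Y]$ to the stable coatoms of $[Z^+,Y^+]$.
The only other possible coatom of $[Z^+,Y^+]$ is $Y$, which occurs exactly when $Z^+\le Y$.
\end{enumerate}
\end{lem}

\begin{proof}
The first inequality is clear.
Since $y^+=P_\alpha y^-$, the variety $y^-$ meets $P_\alpha x^\circ$ in a nonempty closed $B$--stable set, which contains the closed orbit.
This gives the second inequality.
Parts (a)--(c) follow by comparing dimensions.
\end{proof}

Most of our proofs are by induction on $\delta(Z)=\dim GZ-\dim Z$.
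If $Z$ is not $G$--stable, then it is low for some $\alpha$, and $\delta(Z^+)=\delta(Z)-1$.

\subsection{Toroidal embeddings}\label{ss:toroidal}

The facts here are from~\cite{Kn1} and \cite[\S\S15, 17, 29]{Ti}.
A spherical variety is \emph{simple} if it has one closed $G$--orbit.
It then has an ample $G$--linearized line bundle.
Each interval $[Z,Y]$ is an interval for a simple open subvariety, namely the union of the $G$--orbits whose closures contain $GZ$.
A \emph{color} is a $B$--stable prime divisor that is not $G$--stable, and $X$ is \emph{toroidal} if no color contains a $G$--orbit.

Let $X$ be simple and toroidal, and let $X_0$ be the complement of the colors.
There is a parabolic subgroup $P\supseteq B$, with Levi subgroup $M$, such that $X_0\cong R_u(P)\times S$.
Here $S$ is an affine toric variety for a quotient of $M/[M,M]$.
The $B$--orbits in $X_0$ are exactly the open $B$--orbits of the $G$--orbits of $X$.
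Three consequences will be used.
\begin{itemize}
\item The $G$--stable $Y\in\cB(X)$ are normal. They correspond to the faces $\sigma_Y$ of the cone $\sigma$ of $S$, reversing inclusion, and $\dim\sigma_Y=\operatorname{codim}Y$.
\item Anything above a $G$--stable element of $\cB(X)$ is $G$--stable.
\item The $G$--stable elements have type $\tG$ for every simple root of $M$.
\end{itemize}

Let $X'$ be any simple spherical variety, with cone $\mathcal C$ and valuation cone $\mathcal V$.
Its \emph{decoloration} is the simple toroidal embedding $X$ with cone $\mathcal C\cap\mathcal V$.
There is a projective birational equivariant map $p:X\to X'$.
The preimage of each $G$--orbit contains a unique closed $G$--orbit.
Indeed, the faces lying over the orbit of a face $\mathcal C'$ of $\mathcal C$ are $\mathcal C'\cap\mathcal V$ and some of its faces.

\subsection{$\mu$--involutions}

For a composition $\mu$ of $n$, a \emph{$\mu$--involution} is an ordered partition of $[n]$ into blocks of sizes $\mu_1,\mu_2,\dots$, together with an involution of each block.
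We write it in one-line notation, with bars between the blocks.

Let $X$ be a toroidal embedding of a space of forms, and put $n=\sum n_i$.
Each $G$--orbit of $X$ is a torus bundle over a variety of partial flags, one for each factor, with a nondegenerate form up to scalar on each successive quotient~\cite{DP}.
Its $B$--orbits are indexed by one $\mu$--involution for each factor, with no fixed points in the symplectic factors.
Together these attach an involution $y\in S_n$ to each $Y\in\cB(X)$.
The next result is in~\cite{RS} for a single block, and follows in general by parabolic induction; see~\cite[\S3]{BCJ} and~\cite{CJW}.

\begin{prop}\label{p:types}
If $Y$ is $G$--stable, then $y$ fixes the letters of the orthogonal factors and pairs the other letters consecutively.
For any $Y$, the type for a simple root $e_i-e_{i+1}$ is as follows.
\begin{enumerate}
\item[(a)] Suppose $i,i+1$ lie in one block, and are either two fixed points or one cycle of $y$.
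In a symplectic factor the type is $\tG$.
In an orthogonal factor it is $\tN$, and passing from $Y^+$ to $Y^-$ joins the fixed points $i,i+1$ into a cycle.
\item[(b)] Otherwise the type is $\tU$, and the involutions of $Y^+$ and $Y^-$ are conjugate by $s_i$.
\end{enumerate}
In particular, $X$ is $\tT$--free.
\end{prop}

\section{Line shellings for Borel orbits}

In Sections~\ref{ss:ord}--\ref{ss:shelling}, $X$ is any simple, toroidal, $\tT$--free spherical variety.

\subsection{Orders of vanishing}\label{ss:ord}

We begin with intervals of length two.

\begin{lem}\label{l:thin}
An interval of length two in $\cB(X)$ has at most two middle elements.
If type $\tG$ never occurs, it has exactly two.
\end{lem}

\begin{proof}
Use induction on $\delta(Z)$ for the interval $[Z,Y]$.
If $Z$ is $G$--stable, the interval is dual to one in the face lattice of $\sigma$, which is thin.
Otherwise choose $\alpha$ with $Z$ low.
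If $Y$ is stable, the middle elements are $Z^+$ and, unless $Y$ has type $\tG$, also $Y^-$.
If $Y$ is low, the only possible stable middle element is $Z^+$.
By Lemma~\ref{l:lift}(c), the intervals $[Z,Y]$ and $[Z^+,Y^+]$ then have equally many middle elements.
\end{proof}

Let $V=(\Pic^G(X)\times\operatorname{Hom}(B,\mathbb G_m))\otimes\QQ$, a finite-dimensional vector space.
We write its elements as $\xi=(L,\lambda)$, clearing denominators as needed.
The group $W$ acts on $\lambda$, and we put $\langle\xi,\beta^\vee\rangle=\langle\lambda,\beta^\vee\rangle$.

\begin{defn}
For $Y\in\cB(X)$, let $E(Y)\subseteq V$ be the subspace spanned by those $\xi=(L,\lambda)$ for which $L|_Y$ has a rational section $f_\xi$ that is a $B$--eigenvector of weight $\lambda$.
For $D\lessdot Y$, let $\ord^Y_D\xi$ be the order of $f_\xi$ along a prime divisor over $D$ in the normalization $Y^\nu$.
\end{defn}

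The section $f_\xi$ is unique up to a scalar, and has no zeros or poles on $Y^\circ$.
Each $\ord^Y_D$ is a linear functional on $E(Y)$, and only its sign will matter.
We write $\sim$ for equality of functionals up to a positive factor.
Call $\xi$ \emph{positive on $D$} if $\ord^Y_D\xi>0$, and \emph{positive on $[Z,Y]$} if it is positive on every coatom of $[Z,Y]$.
We use \emph{nonnegative} in the same way.

If $L$ is ample, some power of $L|_Y$ has a nonzero section vanishing on $Y\setminus Y^\circ$.
By the Lie--Kolchin theorem, it has one that is a $B$--eigenvector.
So $E(Y)$ contains a vector $\omega$, with ample first component, that is positive on all $D\lessdot Y$.
Since ample classes span $\Pic^G(X)_\QQ$, we also get
\begin{equation}\label{e:dim}
\dim E(Y)=\rk Y+\dim\Pic^G(X)_\QQ.
\end{equation}

For $G$--stable $Y$ the functionals are toric.
A linearized bundle is trivial on $S$, so it is generated on $X_0$ by a $B$--eigensection.
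Dividing $f_\xi$ by this generator gives an eigenfunction, whose weight is a linear function $\chi_\xi$ on $\sigma$.
This function depends only on $\xi$ and vanishes on $\sigma_Y$.
For $G$--stable $D\lessdot Y$, the sign of $\ord^Y_D\xi$ is the sign of $\chi_\xi$ on the ray $\sigma_D/\sigma_Y$.

\begin{lem}\label{l:ord}
Up to $\sim$, the functional $\ord^Y_D$ does not depend on the divisor chosen in $Y^\nu$.
Moreover, the following hold for each simple root $\alpha$.
\begin{enumerate}
\item[(a)] If $Y^-\lessdot Y$, then $\ord^Y_{Y^-}\xi\sim\langle\xi,\alpha^\vee\rangle$.
If $Y$ has type $\tG$, then $\alpha^\vee$ vanishes on $E(Y)$.
\item[(b)] If $Y$ is low, then $sE(Y)\subseteq E(Y^+)$.
If $D\lessdot Y$ is also low, then $\ord^Y_D\xi\sim\ord^{Y^+}_{D^+}s\xi$.
\item[(c)] Let $Y$ be low, $D\lessdot Y$ stable, and $\xi\in E(Y)$.
If $s\xi$ is nonnegative on $[D,Y^+]$ and positive on $Y$, then $\ord^Y_D\xi>0$.
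\item[(d)] If $\ord^Y_D\xi=0$, then $\xi\in E(D)$.
If in addition $Z\le D$ and $\xi$ is nonnegative on $[Z,Y]$, then $\xi$ is nonnegative on $[Z,D]$.
\item[(e)] Let $Y$ be low.
In type $\tU$ we have $E(Y)=sE(Y^+)$.
In type $\tN$, $E(Y)$ is the kernel of $\alpha^\vee$ on $E(Y^+)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Here $Y$ is stable, and it is smooth along the open orbit $P_\alpha y$, where $y\in Y^\circ$.
The function $g\mapsto g^{-1}f_\xi(gy)$ on $P_\alpha$ is a rational section of a line bundle of degree $\langle\lambda,\alpha^\vee\rangle$ on $B\backslash P_\alpha$.
Its divisor is invariant under the stabilizer of $y$ and misses the open orbit.
So this divisor is zero in type $\tG$, and otherwise it is a multiple of the closed orbit.

(b) The map $q:P_\alpha\times^BY^\nu\to(Y^+)^\nu$ is proper and generically finite, say of degree $d$.
Its source therefore has a dense $B$--orbit.
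Let $U_\alpha$ be the root subgroup, and let $\dot s$ represent $s$.
On the open set $U_\alpha\dot s\times Y^\nu$, the formula $f'(u\dot s,y)=u\dot s\,f_\xi(y)$ defines a $B$--eigensection of $q^*L$ of weight $s\lambda$.
Its norm $h$ is an eigensection of $L^d$ of weight $d\,s\lambda$, so $s\xi\in E(Y^+)$.
Comparing weights shows that $q^*h$ is a scalar multiple of $f'^d$.

Let $D'\subset Y^\nu$ be any prime divisor over $D$.
The order of $f'$ along $P_\alpha\times^BD'$ is the order of $f_\xi$ along $D'$.
If $D$ is low, then $q$ maps $P_\alpha\times^BD'$ onto a prime divisor over $D^+$.
This proves (b) for every choice of $D'$, with a corresponding choice over $D^+$.

Independence of the choice now follows by induction on $\delta(D)$.
If $D$ is $G$--stable, then $Y$ is normal.
Otherwise choose $\alpha$ with $D$ low.
Either $D=Y^-$ and $Y$ is smooth along $D^\circ$, or $Y$ is low and (b) applies.

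(c) Now $q(P_\alpha\times^BD')$ is irreducible and lies over $D$.
It contains $q(1,D')$, so the two are equal by dimension.
Hence it lies in $q(1,Y^\nu)$, a prime divisor over $Y$.
By hypothesis and normality, $h$ is regular at the generic point of $q(1,D')$ and vanishes along that prime divisor.
So $q^*h$ vanishes on $P_\alpha\times^BD'$.

(d) Restrict $f_\xi$ to $D'$ and take its norm under the finite map $D'\to D$.
This shows $\xi\in E(D)$.
Let $x$ be a coatom of $[Z,D]$.
By hypothesis and normality, $f_\xi$ is regular at all points of $Y^\nu$ over the generic point of $x$.
The norm is therefore integral over the local ring of $D$ at $x$, and $\ord^D_x\xi\ge0$.

(e) In type $\tU$, use (b) and \eqref{e:dim}.
In type $\tN$, the kernel is a hyperplane of $E(Y^+)$, by (a) and the existence of $\omega$.
It lies in $E(Y)$ by (a) and (d), and equality follows from \eqref{e:dim}.
\end{proof}

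\subsection{Convexity}

A cover $D\lessdot Y$ is \emph{flat} for $\xi$ if $\xi\in E(Y)$ and $\ord^Y_D\xi=0$.
We say $\xi\in E(Y)$ is \emph{flat on $[Z,Y]$} if every cover in the interval is flat for $\xi$.
In this subsection, the letters (a)--(d) refer to Lemma~\ref{l:ord}.

\begin{lem}\label{l:flat}
Suppose $\xi\in E(Y)$ is flat along one maximal chain of $[Z,Y]$.
Then $\xi$ is flat on $[Z,Y]$.
If $Z$ is low for $\alpha$, then $s\xi$ is flat on $[Z^+,Y^+]$, and $\langle\xi,\alpha^\vee\rangle=0$ when $Z^+\le Y$.
\end{lem}

\begin{proof}
Use induction on $\delta(Z)$.
If $Z$ is $G$--stable, flatness along a chain and flatness on the interval both say that $\chi_\xi$ vanishes on $\sigma_Z$.
Otherwise take any $\alpha$ with $Z$ low.
Let $e=\langle\xi,\alpha^\vee\rangle$, and let $Y=x_0\gtrdot\dots\gtrdot x_r=Z$ be the chain.

Suppose every $x_i$ is low.
By (b) and induction, $s\xi$ is flat on $[Z^+,Y^+]$.
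If $Z^+\not\le Y$, then all of $[Z,Y]$ is low, and (b) and (d), applied from the top down, finish the proof.
If $Z^+\le Y$, then $Y\lessdot Y^+$ is flat for $s\xi$, so $e=0$.
If instead some $x_i$ is stable, the chain steps from a stable element to a low one, and again $e=0$ by (a).

So assume $e=0$, that is, $s\xi=\xi$.
For low $x$, the cover $x\lessdot x^+$ is then flat as soon as $\xi$ lies in $E(x)$ or in $E(x^+)$.
We build a flat chain from $Y^+$ to $Z^+$ out of the steps $x_i\gtrdot x_{i+1}$.
\begin{itemize}
\item If both elements are stable, keep the step.
\item If both are low, use $x_i^+\gtrdot x_{i+1}^+$.
\item If only $x_i$ is low, use $x_i^+\gtrdot x_i\gtrdot x_{i+1}$.
\item If only $x_{i+1}$ is low, then $x_i^+=x_{i+1}^+$, and we omit the step.
\end{itemize}
By induction, $\xi$ is flat on $[Z^+,Y^+]$.
Now let $x\lessdot x'$ be a cover in $[Z,Y]$.
If $x$ is stable, the cover lies in $[Z^+,Y^+]$.
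If $x$ is low, then either $x'=x^+$, or $x'$ is low and (b) applies.
In each case the cover is flat.
\end{proof}

\begin{cor}\label{c:diamond}
Let $x\lessdot D\lessdot Y$ and $\ord^Y_D\xi=0$.
If $[x,Y]$ has a second middle element $D'$, then $\ord^D_x\xi$ and $\ord^Y_{D'}\xi$ have the same sign.
Otherwise $\ord^D_x\xi=0$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{l:thin}, and (d) to $\xi$ and $-\xi$.
This leaves only the claim that $\ord^D_x\xi=0$ implies $\ord^Y_{D'}\xi=0$, which is Lemma~\ref{l:flat}.
\end{proof}

A point in the relative interior of a face of a polytope lies strictly inside every facet inequality, except those of the facets containing that face.
The next theorem is the analogue for Borel orbits.

\begin{thm}\label{t:convex}
Let $Z\le F\le Y$, and suppose $\xi$ is flat on $[F,Y]$ and positive on $[Z,F]$.
Then $\xi$ is positive on every coatom of $[Z,Y]$ that does not contain $F$.
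In particular, $\xi$ is nonnegative on $[Z,Y]$.
\end{thm}

\begin{proof}
For a given $Z$, the theorem implies the following statement.
\begin{enumerate}
\item[$(*)$] If $Z\le D\lessdot Y$, $\ord^Y_D\xi=0$, and $\xi$ is nonnegative on $[Z,D]$, then $\xi$ is nonnegative on $[Z,Y]$.
\end{enumerate}
To see this, descend from $D$ along flat covers, staying above $Z$, for as long as possible.
By (d) and Lemma~\ref{l:flat}, the endpoint $F$ satisfies the hypotheses of the theorem.

We use induction on $\delta(Z)$.
If $Z$ is $G$--stable, then $\chi_\xi$ vanishes on $\sigma_F$ and is positive on the rays of $\sigma_Z/\sigma_F$.
So it is positive on $\sigma_Z\setminus\sigma_F$, which is the claim.
Otherwise choose $\alpha$ with $Z$ low, and put $e=\langle\xi,\alpha^\vee\rangle$.

\smallskip
\emph{Case 1: $Z^+\le F$ and $e>0$.}
Induction applied to $Z^+\le F\le Y$ handles the coatoms containing $Z^+$, and shows that $\xi$ is nonnegative on $[Z^+,Y]$.
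Let $\mathcal D$ be the set of the other coatoms of $[Z,Y]$, all of which are low.
We must show that $\xi$ is positive on $\mathcal D$.
If $Y$ is stable, then $\mathcal D\subseteq\{Y^-\}$ and (a) applies.

Suppose $Y$ is low and $\xi$ is not positive on $\mathcal D$.
Put $\xi_t=\xi+t\omega$, where $\omega\in E(Y)$ is positive on all coatoms.
Take the least $t\ge0$ for which $\xi_t$ is nonnegative on $\mathcal D$.
Then $\ord^Y_D\xi_t=0$ for some $D\in\mathcal D$, and $\xi_t$ is nonnegative on $[Z,D]$ by (d).
Since $Z^+\not\le D$, Lemma~\ref{l:lift}(c) and (b) show that $s\xi_t$ has order zero on $D^+$ and is nonnegative on $[Z^+,D^+]$.
By $(*)$ for $Z^+$, it is nonnegative on the coatom $Y$ of $[Z^+,Y^+]$.
This means $\langle\xi_t,\alpha^\vee\rangle\le0$.

As $e>0$, there is $0<u\le t$ with $\langle\xi_u,\alpha^\vee\rangle=0$.
The vector $\xi_u=s\xi_u$ is flat on $[Y,Y^+]$ and positive on $[Z^+,Y]$.
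By induction it is positive on $D^+$, so $\ord^Y_D\xi_u>0$ by (b).
This contradicts $\ord^Y_D\xi_u\le\ord^Y_D\xi_t=0$.

\smallskip
\emph{Case 2: all other cases.}
If $F^-\lessdot F$, then $F^-$ is a coatom of $[Z,F]$, and (a) puts us in Case 1.
So $F=F^-$, that is, $F$ is low or has type $\tG$.
Define
\[
F'=\begin{cases}F&\text{if $Z^+\le F$ and $e=0$,}\\ F^+&\text{otherwise.}\end{cases}
\]
We claim that $s\xi$ is flat on $[F',Y^+]$ and positive on $[Z^+,F']$.
In the first situation $s\xi=\xi$, and the claim follows from (a), (b) and Lemma~\ref{l:flat}.
In the second, $F$ is low by (a), and Lemma~\ref{l:flat} gives flatness.
Positivity on the stable coatoms of $[Z^+,F^+]$ comes from (b).
If $F$ is itself a coatom, then $Z^+\le F$, so $e<0$ and (a) applies.

By induction, $s\xi$ is nonnegative on $[Z^+,Y^+]$, and positive on its coatoms that do not contain $F'$.
Let $D$ be a coatom of $[Z,Y]$ that does not contain $F$.
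\begin{itemize}
\item Suppose $Y$ is stable.
Then $e=0$, by Lemma~\ref{l:flat} if $F$ is low and by (a) otherwise.
Since $Y^-\ge F$, the coatom $D$ is stable.
So it is a coatom of $[Z^+,Y^+]$ not containing $F'$, and $\ord^Y_D\xi>0$.
\item Suppose $Y$ and $D$ are low.
Then $D^+\not\ge F'$ by Lemma~\ref{l:lift}, and $\ord^Y_D\xi>0$ by (b).
\item Suppose $Y$ is low and $D$ is stable.
Then $Y$ is a coatom of $[Z^+,Y^+]$.
If $Y\not\ge F'$, then (c) gives $\ord^Y_D\xi>0$.
If $Y\ge F'$, then $Y\lessdot Y^+$ is flat for $s\xi$, so $e=0$, and we apply induction to $Z^+\le F'\le Y$.\qedhere
\end{itemize}
\end{proof}

\subsection{From toroidal to arbitrary embeddings}

Now suppose $p:X\to X'$ is the decoloration of a simple spherical variety $X'$.
We first realize $\cB(X')$ inside $\cB(X)$.

\begin{lem}\label{l:section}
For $Z\in\cB(X')$, the set $\mathcal F(Z)=\{Y\in\cB(X):p(Y)=Z\}$ has a least element $\iota Z$.
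We have $\dim\iota Z=\dim Z$, and $\iota Z\le Y$ if and only if $Z\le p(Y)$.
\end{lem}

\begin{proof}
Suppose $P_\alpha Z^\circ\ne Z^\circ$.
Then $P_\alpha Z^\circ$ consists of two $B$--orbits, and so does each $P_\alpha$--orbit above it, with closed orbit mapping to closed orbit and open to open.
By Lemma~\ref{l:lift}, the map $Y\mapsto Y^+$ is an isomorphism $\mathcal F(Z^-)\to\mathcal F(Z^+)$.
So to find a least element we may assume that $Z$ is $G$--stable.

Then $\mathcal F(Z)$ is closed under $Y\mapsto Y^+$.
For each $\alpha$, either all its members are stable, or $P_\alpha Z^\circ=Z^\circ$ and $\mathcal F(Z)$ is also closed under $Y\mapsto Y^-$.
By Section~\ref{ss:toroidal}, it has a least $G$--stable member.
Let $m$ be a minimal member of $\mathcal F(Z)$ below that one.
We show $m\le Y$ for all $Y\in\mathcal F(Z)$, by induction on $\delta(Y)$.
This is clear if $Y$ is $G$--stable.
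Otherwise $Y$ is low for some $\alpha$, so $m=m^-$ by minimality, and $m\le Y^+$ implies $m\le Y$.

The orbit $(\iota Z)^\circ$ is closed in $p^{-1}(Z^\circ)$.
It is therefore proper and affine over $Z^\circ$, hence finite over it.
Finally, if $Z\le p(Y)$, then $Y$ meets $p^{-1}(Z^\circ)$, and so contains a member of $\mathcal F(Z)$.
\end{proof}

We identify $\cB(X')$ with its image $\cB'\subseteq\cB(X)$ under $\iota$.
This image consists of the $Y$ with $\dim p(Y)=\dim Y$, and its covers are covers of $\cB(X)$.
Brackets $[Z,Y]$ continue to denote intervals of $\cB(X)$.

Let $A\subseteq V$ be the set of $(L,\lambda)$ such that $L^{-1}$ is $p$--ample.
It is open, and it is preserved by adding classes whose line bundle is pulled back from $X'$.
If $X'$ is toroidal, then $A=V$ and the next lemma is vacuous.

\begin{lem}\label{l:negativity}
Let $Z\le Y$ lie in $\cB'$.
Suppose $\xi\in A\cap E(Y)$ is nonnegative on the coatoms of $[Z,Y]$ that lie in $\cB'$.
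Then $\xi$ is positive on all the other coatoms of $[Z,Y]$.
\end{lem}

\begin{proof}
Let $U$ be obtained from $p(Y)$ by removing its coatoms that do not contain $p(Z)$.
Let $\widehat Y$ be the normalization of $Y\cap p^{-1}(U)$, and let $\widehat U$ be the normalization of $U$ in $\mathbb C(Y)$.
Then $h:\widehat Y\to\widehat U$ is proper and birational.
The divisor $\Delta$ of $f_\xi$ on $\widehat Y$ is Cartier, and $-\Delta$ is $h$--ample.

A component of $\Delta$ that is not contracted by $h$ lies over a coatom in $\cB'$, which contains $Z$ by the choice of $U$.
So $h_*\Delta$ is effective.
The negativity lemma~\cite[Lemma~3.39]{KM} states that a Cartier divisor $\Delta$ with $-\Delta$ $h$--nef and $h_*\Delta$ effective is itself effective.
Every curve contracted by $h$ has negative intersection with $\Delta$, and so lies in its support.
A coatom of $[Z,Y]$ outside $\cB'$ meets $p^{-1}(U)$, and the divisors over it are covered by such curves.
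\end{proof}

\subsection{The shelling}\label{ss:shelling}

For $F<Y$, the vectors that are flat on $[F,Y]$ form a proper subspace of $E(Y)$.

\begin{defn}\label{d:tied}
The interval $[F,Y]$ is \emph{tied} if this subspace is a hyperplane.
For $D\lessdot Y$, a vector $\xi\in\ker\ord^Y_D$ is \emph{generic for $D$} if every interval $[F,Y]$ with $F\le D$ on which $\xi$ is flat is tied.
\end{defn}

The vectors that are not generic lie in finitely many proper subspaces of $\ker\ord^Y_D$.

\begin{thm}\label{t:shelling}
If every tied interval of $\cB(X)$ is shellable, then so is every interval of $\cB(X')$.
\end{thm}

\begin{proof}
\emph{The lines.}
For each $x\in\cB'$ and $\xi\in A\cap E(x)$, we choose $\omega=\omega(x,\xi)\in E(x)$ with three properties.
For every $D\lessdot x$ in $\cB'$, putting $t_D=-\ord^x_D\xi/\ord^x_D\omega$, we require that
\[
\ord^x_D\omega>0,\qquad \xi+t_D\omega\in A,\qquad \xi+t_D\omega\text{ is generic for $D$ if }t_D\neq0.
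\]
The first two conditions are open.
They hold for the pullback of an eigensection of an ample bundle on $p(x)$ that vanishes on the boundary of $p(x)$.
If $t_D\ne0$ and $\xi+t_D\omega$ lies in a proper subspace $N$ of $\ker\ord^x_D$, then $\omega$ lies in the proper subspace $N+\QQ\xi$ of $E(x)$.
So a small perturbation also achieves the third condition.

\smallskip
\emph{The order.}
Fix $Z<Y$ in $\cB'$.
Choose $\xi_0\in A\cap E(Y)$ negative on all coatoms of $Y$; the negative of a positive vector with ample first component will do.
Let $c=(Y=x_0\gtrdot x_1\gtrdot\dots\gtrdot x_r=Z)$ be a maximal chain in $\cB'$.
Define labels $t_i\in\QQ$ and vectors $\xi_i\in A\cap E(x_i)$ recursively by
\[
\xi_i=\xi_{i-1}+t_i\,\omega(x_{i-1},\xi_{i-1}),\qquad \ord^{x_{i-1}}_{x_i}\xi_i=0.
\]
The sign of $t_i$ is opposite to that of $\ord^{x_{i-1}}_{x_i}\xi_{i-1}$.
In particular $t_1>0$.

Cut $c$ at each $x_i$ with $t_{i+1}\ne0$, and call the resulting saturated chains \emph{runs}.
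A run from $x_i$ to $x_j$ is flat for $\xi_{i+1}$, which is generic for $x_{i+1}$.
By Lemma~\ref{l:flat}, $\xi_{i+1}$ is flat on $[x_j,x_i]$, so this interval is tied.
By Lemma~\ref{l:negativity}, applied from the top down, it lies in $\cB'$.
Replacing the run by any other maximal chain of $[x_j,x_i]$ changes neither the labels nor the cut points of $c$.

Fix a shelling of each tied interval, and order the chains as follows.
Chains with lexicographically larger label sequences come first.
Chains with equal labels are sorted by their sequences of cut points, in any fixed way.
Chains with equal labels and cut points are compared by the fixed shelling, in the first run where they differ.

\smallskip
\emph{Claim 1. If $0<i<r$ and $t_{i+1}>0$, then $x_i$ can be replaced to give an earlier chain.}

We have $\ord^{x_i}_{x_{i+1}}\xi_i<0$.
By Corollary~\ref{c:diamond}, the interval $[x_{i+1},x_{i-1}]$ has a second middle element $x'$, and $\ord^{x_{i-1}}_{x'}\xi_i<0$.
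Lemma~\ref{l:negativity} shows $x'\in\cB'$.
The order on $x'$ increases along the line through $\xi_{i-1}$, and it is still negative at $t_i$.
So the chain through $x'$ has a larger $i$th label.

\smallskip
\emph{Claim 2. Let $i<j$, and suppose $t_{i+2},\dots,t_j\le0$.
Let $k$ be maximal with $i<k\le j$ and $t_{i+2}=\dots=t_k=0$.
Then $\xi_{i+1}$ is flat on $[x_k,x_i]$ and positive on $[x_j,x_k]$.}

Flatness follows from Lemma~\ref{l:flat}, and positivity is vacuous if $k=j$.
Let $k<j$.
By induction on $j-i$ and Theorem~\ref{t:convex}, the vector $\xi_{k+1}$ is nonnegative on $[x_j,x_k]$.
Since $t_{k+1}<0$, the vector $\xi_{i+1}=\xi_k=\xi_{k+1}-t_{k+1}\omega(x_k,\xi_k)$ is positive on the coatoms of $[x_j,x_k]$ that lie in $\cB'$.
Lemma~\ref{l:negativity} handles the others.

\smallskip
\emph{The shelling property.}
Let $c'$ precede $c$, and mark its data with primes.
A \emph{gap} is a pair $(i,j)$ with $j\ge i+2$ such that $c$ and $c'$ agree at $i$ and $j$, and differ at every position in between.
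If $t_{l+1}>0$ for some $l$ strictly inside a gap, then Claim 1 gives the required chain $c''$.
Assume this never happens.

Consider the gaps from the top down.
Suppose that the labels agree through position $i$, and that $\xi_i=\xi'_i$, at the start of a gap $(i,j)$.
Take $k$ as in Claim 2, and apply Theorem~\ref{t:convex} to $x_j\le x_k\le x$ for each $x\in[x_k,x_i]$.
We find that $\xi_{i+1}$ is nonnegative on $[x_j,x]$, and has order zero only on coatoms containing $x_k$.

It follows that $t'_{i+1}\le t_{i+1}$, with equality only if $x'_{i+1}\ge x_k$.
Since $c'$ precedes $c$, equality holds, and $\xi'_{i+1}=\xi_{i+1}$.
In the same way, for $l=i+2,\dots,k$ in turn, we get $t'_l\le0=t_l$, hence $t'_l=0$ and $x'_l\ge x_k$.
Thus $x'_k=x_k$, which forces $k=j$.
So the labels agree through position $j$, we have $\xi_j=\xi'_j$, and the gap has no cut point strictly inside it.

We conclude that $c$ and $c'$ have the same labels and cut points.
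In the first run where they differ, $c'$ is earlier in the shelling of the tied interval.
That shelling supplies a replacement for this run of $c$, and so gives $c''$.
\end{proof}

\subsection{Tied intervals}

It remains to bound the ties.
The first step holds for any simple, toroidal, $\tT$--free $X$.
Let $\Phi^+_\lambda$ be the set of positive roots orthogonal to $\lambda$, let $\Phi_M^+$ be the set of positive roots of $M$, and put
\[
a(Y)=|\Phi_M^+|+\rk GY-\rk Y.
\]

\begin{prop}\label{p:length}
If $\xi=(L,\lambda)$ is flat on $[F,Y]$, then $w\xi$ is flat on $[GF,GY]$ for some $w\in W$, and
\[
\dim Y-\dim F\le(\dim GY-\dim GF)+|\Phi^+_\lambda|-a(Y).
\]
\end{prop}

\begin{proof}
Choose simple roots $\alpha_1,\dots,\alpha_k$, with reflections $s_1,\dots,s_k$, that raise $F=F_0$ to $F_k=GF$ one dimension at a time.
Put $Y_0=Y$ and $Y_j=P_{\alpha_j}Y_{j-1}$.
Then $Y_k$ contains $GF$, so it is $G$--stable and equals $GY$.
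By Lemma~\ref{l:flat}, $s_j\cdots s_1\xi$ is flat on $[F_j,Y_j]$ for each $j$.

The word $w=s_k\cdots s_1$ is reduced, by dimension.
So the roots $\beta_j=s_1\cdots s_{j-1}\alpha_j$ are distinct, and they are the positive roots that $w$ makes negative.
We exhibit three disjoint subsets of $\Phi_\lambda^+$.
\begin{itemize}
\item The length of $[F_j,Y_j]$ drops by one exactly at the steps where $Y_{j-1}$ is stable.
At these steps $\beta_j\in\Phi^+_\lambda$, by Lemma~\ref{l:flat}.
\item There are $\rk GY-\rk Y$ steps where $Y_{j-1}$ is low of type $\tN$.
At these steps $\beta_j\in\Phi^+_\lambda$, by Lemma~\ref{l:ord}(e).
\item For a simple root $\gamma$ of $M$, the element $GF$ has type $\tG$.
So $w\lambda$ is orthogonal to $\gamma$.
Also, no reduced word for $w$ begins with $s_\gamma$, since otherwise $GF=P_\gamma F'$ with $F'$ of smaller dimension.
Hence $w^{-1}\Phi^+_M$ lies in $\Phi^+_\lambda$ and contains no $\beta_j$.
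\end{itemize}
Counting these roots gives the inequality.
\end{proof}

\begin{prop}\label{p:tied}
Let $X$ be a simple toroidal embedding of a space of forms.
A tied interval $[F,Y]$ either has length one, or has length at most four and satisfies $GF=GY$.
In both cases it is shellable.
\end{prop}

\begin{proof}
Let $y$ be the involution of $Y$.
By Proposition~\ref{p:types}, $a(Y)$ is the number of $2$--cycles of $y$.
Let $\Lambda(Y)\subseteq\QQ^n$ be the image of $E(Y)$ under $(L,\lambda)\mapsto\lambda$.
We claim that $\Lambda(Y)$ is the space of vectors that are constant on the cycles of $y$.

Let $\chi$ be the weight of an eigenfunction $f$ on $X$.
The $G$--stable part of the divisor of $f$ is principal on $X_0$, and so it is Cartier on $X=GX_0$.
Let $L_\chi$ be its line bundle, with $G$--invariant rational section $1_\chi$.
Then $f^{-1}1_\chi$ generates $L_\chi$ on $X_0$.
So for $G$--stable $Y$, the space $\Lambda(Y)$ contains all such $\chi$, as well as the characters of $G$.
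These span the vectors that are constant on the cycles of $y$.
The reverse inclusion is Lemma~\ref{l:ord}(a).
The claim follows for all $Y$ by Lemma~\ref{l:ord}(e) and Proposition~\ref{p:types}.

Let $N\subset E(Y)$ be the hyperplane of vectors that are flat on $[F,Y]$.
If $\chi$ vanishes on $\sigma_{GY}$, then $1_\chi$ is invertible on the open $G$--orbit of $GY$, so $\kappa_\chi=(L_\chi,0)$ lies in $E(Y)$.
This vector is fixed by $W$.
If it lies in $N$, then it is flat on $[GF,GY]$ by Proposition~\ref{p:length}, so $\chi$ vanishes on $\sigma_{GF}$.
As $N$ is a hyperplane, we get $\dim GY-\dim GF\le1$.

Suppose equality holds.
Then some $\kappa_\chi\in E(Y)$ lies outside $N$, so $N$ maps onto $\Lambda(Y)$.
Choose $(L,\lambda)\in N$ with distinct values on distinct cycles.
Then $|\Phi^+_\lambda|=a(Y)$, and the length is one by Proposition~\ref{p:length}.

Suppose instead that $GF=GY$.
The image of $N$ has codimension at most one in $\Lambda(Y)$.
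So we can choose $(L,\lambda)\in N$ with distinct values on distinct cycles, except possibly for one pair of cycles $c,c'$.
The length is then at most $|\Phi^+_\lambda|-a(Y)\le|c|\,|c'|\le4$.

In this case $[F,Y]$ is an interval of $\cB(O)$ for a single $G$--orbit $O$.
Let $Z\in\cB(O)$ be low for $\alpha$.
By Lemma~\ref{l:lift}, exchanging $x^-$ and $x^+$ is a special partial matching of the dual of $[Z,O]$.
So Theorem~\ref{t:pircon} applies to the dual of $\cB(O)$.
The proper part of $[F,Y]$ is thus a ball or sphere of dimension at most two, and it is shellable by Theorem~\ref{t:top}.
\end{proof}

\begin{exa}
The bound four is attained in $Q_4$.
For $\mu=(2,2)$, every permutation is a $\mu$--involution, and the closure order is dual to Bruhat order on $S_4$.
For $Y=21|43$ we have $\Lambda(Y)=\{(u,u,v,v)\}$.
Its coatoms in $\cI_\mu$ are
\[
31|42,\qquad 24|13,\qquad 23|41,\qquad 41|23,
\]
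and all four have the hyperplane $u=v$.
The whole interval from $43|21$ to $21|43$ is tied, and it has length four.
\end{exa}

We can now prove the remaining results of the introduction.

\begin{thm}\label{t:forms}
Let $X'$ be any normal embedding of a space of forms.
Every interval of $\cB(X')$ is shellable.
Its proper part is a PL sphere if the interval is thin, and a PL ball otherwise.
If $X'$ is projective, then $\cB(X')$ with a least element adjoined is shellable.
\end{thm}

\begin{proof}
For the statements about intervals, we may assume that $X'$ is simple.
Its decoloration is $\tT$--free by Proposition~\ref{p:types}.
So shellability follows from Theorem~\ref{t:shelling} and Proposition~\ref{p:tied}.
By Lemmas~\ref{l:thin} and~\ref{l:section}, intervals of length two have at most two middle elements, and Theorem~\ref{t:top} applies.

Now let $X'$ be projective, and let $L$ be the square of an ample linearized line bundle.
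Each $H_i$ acts trivially on the fiber of $L$ at the base point.
Let a new factor $GL_1$ scale the fibers by squares.
Then $\operatorname{Spec}\bigoplus_{k\ge0}H^0(X',L^k)$ is a normal embedding of a space of forms for $G\times GL_1$.
Its Bruhat order is $\cB(X')$ with the vertex adjoined as least element, and this is an interval.
\end{proof}

\begin{cor}\label{c:quadrics}
For $n\ge2$, the poset $\cB(Q_n)=\bigsqcup_{\mu\vDash n}\cI_\mu$ is thin and shellable, and so is each $\cI_\mu$.
It is the face poset of a regular CW sphere of dimension $\binom{n+1}{2}-3$, and its M\"obius function on $[Z,Y]$ is $(-1)^{\dim Y-\dim Z}$.
\end{cor}

\begin{proof}
The variety $Q_n$ is a simple toroidal embedding of $GL_n/\mathbb G_mO_n$, of dimension $\binom{n+1}{2}-1$.
Type $\tG$ does not occur, so $\cB(Q_n)$ is thin by Lemma~\ref{l:thin}.
It has a least element, the $B$--fixed point of the closed $G$--orbit.
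Each $\cI_\mu$ is the interval between the $\mu$--involutions $n\cdots21$ and $12\cdots n$~\cite[\S3]{BCJ}.
Now apply Theorems~\ref{t:forms} and~\ref{t:top}.
The M\"obius function is the reduced Euler characteristic of a sphere of dimension $\dim Y-\dim Z-2$.
\end{proof}

\begin{exa}
The variety of complete conics has $4+6+6+6=22$ Borel orbits.
The numbers in dimensions $0,\dots,5$ are $1,4,6,6,4,1$.
They describe a regular CW $3$--sphere with $4$ vertices, $6$ edges, $6$ two-dimensional cells and $4$ three-dimensional cells.
\end{exa}

\section{Future directions}

\subsection{Orbits of type $\tT$}

Our method does not cover all spherical varieties.
For $SL_2$ acting diagonally on $\PP^1\times\PP^1$, three $B$--stable curves pass through the fixed point, with local equations $u$, $v$ and $u-v$.
The eigenfunction $(u-v)/u$ has a pole through that point, but it is constant on the curve $v=0$.
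So Theorem~\ref{t:convex} fails, although this poset is shellable.

\begin{question}
Is every interval in the Bruhat order of a spherical variety shellable?
\end{question}

Even without type $\tT$, tied intervals can be longer than four.
This happens for embeddings of $SO_{2n}/SO_{2n-1}$ with $n$ large, where Theorem~\ref{t:shelling} applies but the argument of Proposition~\ref{p:tied} does not.

\subsection{Explicit labelings}

The shellings above depend on generic choices, and on shellings of the tied intervals.
For $\mu=(1^n)$ and $\mu=(n)$ there are EL--labelings by pairs of integers~\cite{Ed,In}.

\begin{question}
Do the operators $t^\mu_{ij}$ of~\cite{CH} give an EL--labeling of $\cI_\mu$, and does it extend to $\cB(Q_n)$?
\end{question}

\end{document}
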